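\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{unremarks}{Remarks}
\def\ee{\varepsilon}
\def\E{{\mathbf E}}
\def\P{{\mathbf P}}
\def\T{{\mathcal T}}
\def\TT{{\bf T}}
\def\GW{{\tt GW}}
\def\wt{\widetilde}
\def\ul{\underline}

\begin{document}

\begin{center}
{\large \bf Sharp Regularity of Quenched Survival for Percolation on Galton-Watson Trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $g(\TT,p)$ be the probability, given a Galton-Watson tree $\TT$, that the root lies in an infinite cluster of Bernoulli-$p$ percolation. We prove that $g(\TT,\cdot)$ is almost surely analytic on $(p_c,1]$, and that it is analytic at $p_c$ exactly when the offspring variable $Z$ has an exponential moment. If $Z$ has finite variance, then $\E Z^{k+1}<\infty$ is necessary and sufficient both for an order-$k$ expansion at $p_c$ and for $k$ continuous derivatives there. Michelen, Pemantle and Rosenberg obtained these two conclusions from more than $2k+1$ and $2k^2+3$ moments respectively. We go on to determine the order of smoothness at $p_c$ for every offspring law of finite mean. The results answer the three questions posed in their paper.
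\end{abstract}

\section{Introduction}

Let $\TT$ be a Galton-Watson tree with law $\GW$, offspring variable $Z$ and generating function $\phi(z)=\E z^Z$. We assume that $\P[Z=0]=0$ and $\mu:=\E Z\in(1,\infty]$. Write $Z_n$ for the size of generation $n$, $\T_n$ for the $\sigma$-field generated by the tree down to that generation, and $W=\lim Z_n/\mu^n$ when $\mu<\infty$. For a tree $T$, let $g(T,p)$ be the probability that the root is joined to infinity when edges are retained independently with probability $p$. The random function $g(\TT,\cdot)$ is the {\em quenched} survival function, and its mean $g(\cdot)$ is the {\em annealed} one. Lyons~\cite{lyons} showed that both become positive at $p_c=1/\mu$, almost surely.

On $\mathbb Z^d$ the survival function is analytic above the critical point~\cite{GP}. For Galton-Watson trees, regularity was studied by Michelen, Pemantle and Rosenberg. The function $\E[g(\TT,p)\mid\T_n]$ is a polynomial in $p$ and $g(p)$. Let $M_n^{(j)}$ and $r_j$ be the coefficients of $(p-p_c)^j$ in the expansions of this function and of $g(p)$, when these exist. Explicit formulas for both are given in~\cite{MPR}.

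\begin{thm}[\cite{MPR}]\label{th:MPR}
Almost surely $g(\TT,\cdot)$ is $C^\infty$ on $(p_c,1)$. If $\E Z^{2k+1+\beta}<\infty$ for some $\beta>0$, it almost surely has an order-$k$ expansion at $p_c$, with coefficients $M^{(j)}=\lim_n M_n^{(j)}$. If $\E Z^{2k^2+3+\beta}<\infty$, it is almost surely $C^k$ from the right at $p_c$.
\end{thm}

That paper ends with three questions. How many moments make the annealed function $k$ times differentiable at $p_c$? Can either function have an order-$k$ expansion without being $C^k$? Do exponential moments make $g(\TT,\cdot)$ analytic on $[p_c,1)$? Later work on the quenched model~\cite{Mic,AV,AL} describes the cluster at $p=p_c$. In particular, Archer and Vogel~\cite{AV} found the probability of reaching depth $n$ under finite variance or a power-law tail. We know of no improvement of Theorem~\ref{th:MPR}. Our first result gives its optimal form.

\begin{thm}[main results]\label{th:main}
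~
\begin{enumerate}[(i)]
\item For every offspring law, $g(\TT,\cdot)$ is almost surely analytic on $(p_c,1]$. It is almost surely analytic at $p_c$ if $\E e^{aZ}<\infty$ for some $a>0$, and almost surely not analytic at $p_c$ otherwise.
\item If $\mu<\infty$, then $g(\TT,p)/g(p)\to W$ almost surely as $p\downarrow p_c$.
\item Let $k\ge1$. If $\E Z^{k+1}<\infty$, then $g(\TT,\cdot)$ is almost surely $C^k$ from the right at $p_c$. For $j\le k$ we have $g^{(j)}(\TT,p_c^+)=j!\,M^{(j)}$, where $M_n^{(j)}\to M^{(j)}$ almost surely and in $L^1$, and $\E M^{(j)}=r_j$. If $\E Z^2<\infty$ but $\E Z^{k+1}=\infty$, then almost surely $g(\TT,\cdot)$ has no order-$k$ expansion at $p_c$.
\end{enumerate}
\end{thm}

The converse in $(iii)$ fails without finite variance, because very heavy tails make the survival function flat at $p_c$. To describe what happens in general we use the parameter $t=p\,g(p)$, which decreases to $0$ as $p\downarrow p_c$, and put
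\[
\ell(t)=\E\min(tZ^2,1/t),\qquad N(t)=\min\{n:\E(1-t)^{Z_n}\le 1/2\},\qquad \theta(t)=p^{N(t)} .
\]
Consider the following conditions on the offspring law, with limits as $t\downarrow0$.
\begin{itemize}
\item[$(A_k)$] $\E Z^{k+1}<\infty$.
\item[$(B_k)$] $k\ge2$, and $x^{1+1/k}\,\P[Z>x]$ has a limit in $(0,\infty)$ as $x\to\infty$.
\item[$(C_k)$] $\theta(t)=o(\ell(t)^k)$.
\item[$(C_k')$] $\theta(t)=o((p-p_c)^k)$.
\end{itemize}

\begin{thm}[all laws of finite mean]\label{th:class}
Suppose $\mu<\infty$ and $k\ge1$.
\begin{enumerate}[(i)]
\item The probability that $g(\TT,\cdot)$ is $C^k$ from the right at $p_c$ is $1$ if $(A_k)$, $(B_k)$ or $(C_k)$ holds, and $0$ otherwise.
\item The probability that $g(\TT,\cdot)$ has an order-$k$ expansion at $p_c$ is $1$ if $(A_k)$, $(B_k)$ or $(C_k')$ holds, and $0$ otherwise.
\end{enumerate}
\end{thm}

\begin{unremarks}
Always $\theta(t)=O(t)$, so one of $(A_1)$ and $(C_1)$ holds and $g(\TT,\cdot)$ is $C^1$ at $p_c$. If $\E Z\log Z<\infty$ then $\theta(t)\asymp t$, and $(C_k)$ and $(C_k')$ become respectively
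\[
x^{1/k-1}\,\E\min(Z,x)^2\to\infty\qquad\text{and}\qquad x^{1/k}\,\E[Z\min(1,Z/x)]\to\infty .
\]
For example, let $\P[Z>x]\sim cx^{-\alpha}$. If $\alpha>2$, the quenched function is $C^k$ exactly for $k<\alpha-1$. If $1<\alpha\le2$, it is $C^k$ exactly for $k\le1/(\alpha-1)$. The one case we do not classify is $C^k$ regularity at $p_c=0$ when $\mu=\infty$.
\end{unremarks}

The proofs rest on the martingale $\E[g(\TT,p)\mid\T_n]$. It remains a martingale at complex parameters, and its variance obeys a closed scalar recursion. For real $p$, this martingale and its exponential convergence are used in~\cite{MPR-inv}. Obtaining analyticity from martingales with a complex parameter is an idea familiar from Biggins~\cite{Big}. Second moment recursions of this kind occur in the study of endogeny~\cite{AB,JS}. From~\cite{MPR} we take the idea of combining an expansion with a crude derivative bound to obtain continuity of derivatives. Averaging over the subtrees at an intermediate generation, as in Section~\ref{ss:first}, is also done in~\cite{MPR,AV}.

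Section~\ref{sec:prelim} contains preliminaries and the annealed results. Section~\ref{sec:super} constructs the complex martingale and proves analyticity. Section~\ref{sec:crit} treats the critical point. There, expansions come from comparison with trees of bounded degree, and obstructions come from grafting a vertex of large degree onto the tree. Section~\ref{sec:open} gives examples and open questions.

\section{Constructions, preliminary results, and annealed survival}\label{sec:prelim}

Constants $c,C$ are positive and may change from line to line. In almost sure statements, they and the constants implicit in $O(\cdot)$ and $\asymp$ may depend on the tree.

\subsection{Real functions near the left endpoint}

Let $f$ be smooth to the right of $a$. It has an {\em order-$k$ expansion} at $a$ if $f(a+\ee)=P(\ee)+o(\ee^k)$ as $\ee\downarrow0$, for a polynomial $P$. It is {\em $C^k$ from the right} if $f,\dots,f^{(k)}$ have finite limits at $a$; this implies an order-$k$ expansion. It is {\em analytic at $a$} if, just to the right of $a$, it agrees with a function holomorphic near $a$.

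\begin{lem}\label{lem:calc}
Let $f$ be smooth on some interval $(0,b)$, let $k\ge1$, and let $x\downarrow0$.
\begin{enumerate}[(a)]
\item If $f(x)=o(x^k)$ and $f^{(k+1)}(x)=O(1/x)$, then $f^{(i)}(x)\to0$ for $i\le k$.
\item If $\int_x^{2x}|f|=O(x^{1+\rho})$ and $f^{(M)}(x)=O(x^{-M})$ for all $M$, then $f^{(i)}(x)=O(x^{\sigma-i})$ for all $i\ge0$ and $\sigma<\rho$.
\item If $f$ is positive and increasing and $f^{(i)}(x)\to0$ for $0\le i\le k$, then $f'(x)=o(f(x)^{1-1/k})$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the Landau-Kolmogorov inequality: on an interval $I$ of length $r$, for $0\le i<M$,
\[
\sup_I|f^{(i)}|\le C_M\Big(r^{-i-1}\int_I|f|+r^{M-i}\sup_I|f^{(M)}|\Big).
\]
It follows by subtracting a Taylor polynomial of degree $M-1$ and using equivalence of norms on such polynomials.

For (a), take $I=[x,x+\eta x]$ and $M=k+1$. Then $\limsup x^{i-k}|f^{(i)}(x)|\le C\eta$ for every $\eta\in(0,1)$. For (b), take $I=[x,x+x^{1+\eta}]$. The bound is $C(x^{\rho-i-\eta(i+1)}+x^{-i+\eta(M-i)})$; choose $\eta$ small and then $M$ large. Part (c) is trivial for $k=1$. For $k\ge2$, extend $f$ by zero to the left, and take $M=k$ and $I=[x-Kf(x)^{1/k},x]$. Then $\limsup f'/f^{1-1/k}\le C/K$ for every $K$.
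\end{proof}

\subsection{The annealed survival function}

Define
\[
\psi(t)=\frac{1-\phi(1-t)}{t}=\sum_{j\ge0}\P[Z>j]\,(1-t)^j,\qquad p(t)=\frac1{\psi(t)} .
\]
The series is holomorphic for $|1-t|<1$, and $\psi'<0$ on $(0,1]$. Thus $p(\cdot)$ is an analytic diffeomorphism from $(0,1]$ onto $(p_c,1]$. The fixed point equation $g(p)=1-\phi(1-pg(p))$ says that its inverse is $t=pg(p)$. Whenever $p$ and $t$ appear together, $p=p(t)$ unless stated otherwise.

For $s>0$ let $D_s$ and $D_s^+$ be the closed discs in $\mathbb C$ with center $s$ and radii $s/4$ and $s/2$. Since $\ell(s)/s=\E\min(Z,1/s)^2$, we have $\ell(s)\asymp\ell(s')$ whenever $s\asymp s'$.

\begin{lem}\label{lem:p}
Suppose $\mu<\infty$. For small $s>0$,
\[
p(s)-p_c\asymp\E[Z\min(1,sZ)]\ge\ell(s)\qquad\text{and}\qquad sp'(s)\asymp\ell(s).
\]
In particular $\ell(s)\to0$. On $D_s^+$ we have $|p(t)-p(s)|\le C\ell(s)$. Moreover $p(\cdot)$ has a holomorphic inverse, with values in $D_s$, on the disc of radius $c\ell(s)$ about $p(s)$.
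\end{lem}

\begin{proof}
We have $\mu-\psi(s)=\E\sum_{j<Z}(1-(1-s)^j)$ and $-\psi'(s)=\E\sum_{j<Z}j(1-s)^{j-1}$. When $Z\ge2$, the two sums are within absolute constant factors of $Z\min(1,sZ)$ and $\min(Z,1/s)^2$. As $\P[Z\ge2]>0$, the display follows.

On $D_s^+$ we have $|1-t|\le1-s/2$, so $|\psi'(t)|\le|\psi'(s/2)|\le C\ell(s)/s$. Hence $|p'(t)|\le Cp'(s)$ there, which gives the bound on $|p(t)-p(s)|$. By Cauchy's estimate, $|p'(t)-p'(s)|\le p'(s)/2$ for $|t-s|\le cs$. So $p$ is injective on this smaller disc, and the image contains the disc of radius $csp'(s)/2$ about $p(s)$.
\end{proof}

\begin{lem}\label{lem:taub}
Suppose $\mu<\infty$, and let $t\downarrow0$.
\begin{enumerate}[(a)]
\item If $\psi(t)$ is a polynomial plus $O(t^\sigma)$, where $\sigma>0$, then $\E Z^\gamma<\infty$ for all $\gamma<\sigma+1$. If $\sigma$ is an integer, then also $\E Z^{\sigma+1}<\infty$.
\item For an integer $m\ge2$, $(B_m)$ holds if and only if $p(t)-p_c\sim ct^{1/m}$ for some $c>0$. In that case $\ell(t)\asymp t^{1/m}$.
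\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $t=1-e^{-\lambda}$. Then $\sum_j\P[Z>j]e^{-j\lambda}$ is a polynomial in $\lambda$ of degree less than $\sigma$, plus $O(\lambda^\sigma)$. Its finite difference at $0$ of order $M=\lceil\sigma\rceil$ and step $\lambda$ gives
\[
\sum_j\P[Z>j]\,(1-e^{-j\lambda})^M=O(\lambda^\sigma).
\]
The terms with $1/\lambda\le j\le2/\lambda$ show that $\P[Z>x]=O(x^{-\sigma-1})$. If $\sigma=M$, Fatou's lemma gives $\sum_j j^\sigma\P[Z>j]<\infty$.

(b) We have $t(\mu-\psi(t))=\E e^{-\lambda Z}-1+\mu\lambda+O(\lambda^2)$. For $1<\alpha<2$, the relation $\E e^{-\lambda Z}-1+\mu\lambda\sim c\lambda^\alpha$ is equivalent to $\P[Z>x]\sim cx^{-\alpha}/|\Gamma(1-\alpha)|$, by~\cite[Theorem 8.1.6]{BGT}. Take $\alpha=1+1/m$. The estimate for $\ell$ follows by integrating the tail.
\end{proof}

The next statement answers the first question of~\cite{MPR}: for $k\ge2$, having $k$ moments but not $k+1$ gives exactly $k-1$ derivatives.

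\begin{pr}\label{pr:ann}
Suppose $\E Z^2<\infty$. Then $\E Z^{k+1}<\infty$ if and only if $g$ is $C^k$ from the right at $p_c$, and if and only if $g$ has an order-$k$ expansion there.
\end{pr}

\begin{proof}
Here $\psi'(0)=-\E\binom Z2$ is finite and nonzero. If $\E Z^{k+1}<\infty$ then $\psi\in C^k[0,1]$, so $p(\cdot)$ is a $C^k$ diffeomorphism up to the endpoint and $g=t/p$ is $C^k$. Conversely, an order-$k$ expansion of $t=pg(p)$ has nonzero linear term. It can therefore be inverted to give one for $\psi$, and Lemma~\ref{lem:taub}(a) applies.
\end{proof}

\subsection{Galton-Watson trees}

Let $T_n$ be generation $n$ of a tree $T$, and let $T(v)$ be the subtree rooted at $v$. We work with $h(T,p)=p\,g(T,p)$, the survival probability for site percolation. When $p_c>0$ it has the same regularity at $p_c$ as $g(T,p)$. Put
\[
h(p)=h(\TT,p),\qquad X(T,t)=h(T,p(t)),\qquad X(t)=X(\TT,t),
\]
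so that $\E X(t)=t$. Given numbers $x=(x_v)_{v\in T_n}$, set
\begin{equation}\label{eq:F}
F_n(T,p,x)=\sum_{\emptyset\ne S\subseteq T_n}(-1)^{|S|-1}p^{e(S)}\prod_{v\in S}x_v ,
\end{equation}
where $e(S)\ge n$ counts the strict ancestors of elements of $S$. Suppose $p,x_v\in[0,1]$. Independently, open each vertex of depth less than $n$ with probability $p$, and mark each $v\in T_n$ with probability $x_v$. By inclusion-exclusion, $F_n$ is the probability that some marked vertex has all its strict ancestors open. Thus $F_n$ is increasing in $T$, $p$ and $x$, and taking $x_v=h(T(v),p)$ gives $h(T,p)$.

Let $X_n(T,t)$ be $F_n(T,p(t),x)$ with every $x_v=t$, and let $X_n(t)=X_n(\TT,t)$. This makes sense for complex $t$, and
\begin{equation}\label{eq:rec}
X_0(T,t)=t,\qquad X_{n+1}(T,t)=p(t)\Big(1-\prod_{u\in T_1}\big(1-X_n(T(u),t)\big)\Big).
\end{equation}
Since $F_n$ is affine in each $x_v$, we have $X_n(t)=\E[X(t)\mid\T_n]$ for $t\in(0,1]$.

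Now suppose $\mu<\infty$. Define $\tau_n\downarrow0$ by $\E(1-\tau_n)^{Z_n}=1/2$. Then $\tau_0=1/2$ and
\[
\tau_{n-1}/\tau_n=\psi(\tau_n)\in[\psi(\tau_1),\mu],\qquad \psi(\tau_1)>1,\qquad\psi(\tau_n)\to\mu .
\]
We use two classical results~\cite[Chapter I]{AN}. By the Seneta-Heyde theorem, $\tau_nZ_n$ converges almost surely to some $W_*\in(0,\infty)$. In particular $Z_n=\mu^{n+o(n)}$. By the Kesten-Stigum theorem, $W>0$ almost surely and $\E W=1$ if $\E Z\log Z<\infty$, while $W=0$ almost surely otherwise. So $\mu^n\tau_n$ has a positive finite limit in the first case and tends to infinity in the second.

\begin{lem}\label{lem:theta}
Suppose $\mu<\infty$. As $t\downarrow0$, we have $\theta(t)\asymp t$ if $\E Z\log Z<\infty$, and $\theta(t)=o(t)$ otherwise.
\end{lem}

\begin{proof}
With $N=N(t)$ we have $\tau_N\le t<\tau_{N-1}\le\mu\tau_N$. Therefore
\[
\theta(t)\le p^{N-1}=2\tau_{N-1}\prod_{j=1}^{N-1}\frac{\psi(\tau_j)}{\psi(t)} ,
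\]
and each factor in the product is at most $1$. Keeping only the first $J$ factors gives $\limsup\theta(t)/t\le\mu/(\mu^J\tau_J)$ for every $J$. This proves both upper bounds. If $\E Z\log Z<\infty$, then $\theta(t)\ge\mu^{-N}\asymp\tau_N\asymp t$.
\end{proof}

\section{Regularity on the supercritical region}\label{sec:super}

\subsection{A martingale at complex parameters}

Let $t\in\mathbb C$ lie in the open disc of convergence of the series $\psi$, with $\psi(t)\ne0$. For $y\ge0$ define the increasing convex function
\[
f_t(y)=|p(t)|^2\Big(\phi\big(|1-t|^2+y\big)-|\phi(1-t)|^2\Big)\in[0,\infty].
\]
Note that $f_t(0)=|p(t)|^2\,{\rm Var}\,(1-t)^Z\le|p(t)|^2\,\E|1-(1-t)^Z|^2$.

\begin{lem}\label{lem:mart}
Suppose $f_t(y_*)\le y_*$ for some $y_*>0$. Then $X_n(t)$ is a $\T_n$-martingale with mean $t$ and variance at most $y_*$, and
\[
\E|X_{n+1}(t)-X_n(t)|^2\le f_t'(y_*)^n\,f_t(0).
\]
The hypothesis holds if $f_t'(y_*)\le\kappa<1$ and $f_t(0)\le(1-\kappa)y_*$.
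\end{lem}

\begin{proof}
Suppose $X_n(t)$ has mean $t$ and variance $y_n\le y_*$, as it does for $n=0$. The product in~\eqref{eq:rec} then has mean $\phi(1-t)$ and absolute second moment $\phi(|1-t|^2+y_n)$. So $X_{n+1}(t)$ has mean $p(t)\,t\psi(t)=t$ and variance $y_{n+1}=f_t(y_n)\le y_*$.

Next, $X_{n+1}(t)$ is $F_n$ evaluated at $x_v=X_1(\TT(v),t)$. Given $\T_n$ these values are independent with mean $t$, so~\eqref{eq:F} gives the martingale property. Hence $\E|X_{n+1}-X_n|^2=y_{n+1}-y_n$. The remaining claims follow from convexity of $f_t$.
\end{proof}

\subsection{Analyticity}

\begin{pr}\label{pr:analytic}
Almost surely $g(\TT,\cdot)$ is analytic on $(p_c,1]$. If $Z$ has an exponential moment, it is almost surely analytic at $p_c$ too.
\end{pr}

\begin{proof}
Fix $s\in(0,1]$, allowing also $s=0$ if $Z$ has an exponential moment. We first find $y_*$ with $f_s(y_*)<y_*$ and with $(1-s)^2+y_*$ inside the disc of convergence of $\phi$.

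If $0<s<1$, take $y_*=s(1-s)$. With $p=p(s)<1$,
\[
f_s(y_*)=p^2\,\phi(1-s)\,(1-\phi(1-s))=s(p-s)<y_* .
\]
If $s=1$, take $y_*=1/2$, since $f_1(1/2)=\phi(1/2)<1/2$. If $s=0$, any small $y_*$ works, since $f_0(0)=0$ and $f_0'(0)=p_c^2\mu<1$.

By continuity, $f_t(y_*)\le y_*$ for all $t$ in an open disc $D$ about $s$ on which $p(\cdot)$ is holomorphic. By Lemma~\ref{lem:mart} and dominated convergence, $X_n$ is Cauchy in $L^2$ of the product of $\P$ and area measure on $D$. A subsequence therefore converges almost surely in $L^2(D)$. Since each $X_n$ is holomorphic, the convergence is locally uniform and the limit is holomorphic. Almost surely this limit agrees with $X$ at all rational points of $D\cap(0,1]$, and then on all of $D\cap(0,1]$ because $X$ is monotone. Countably many such discs suffice. Finally $p'(s)\ne0$, so we may change variables from $t$ to $p$.
\end{proof}

\subsection{Estimates near $t=0$}

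From now on $\mu<\infty$, except in one sentence of the final proof in Section~\ref{ss:proofs}.

\begin{lem}\label{lem:sector}
Fix $\kappa\in(1/\mu,1)$. For all small $s>0$ and all $n\ge0$,
\begin{equation}\label{eq:L2}
\E|X(s)-X_n(s)|^2\le C\kappa^n s\,\ell(s).
\end{equation}
Almost surely $X$ extends holomorphically to $D_s$ for all small $s$. For each $\eta\in(0,1)$, almost surely, for all small $s$ and all $n\ge0$,
\begin{equation}\label{eq:as}
\sup_{D_s}|X-X_n|^2\le C\mu^{-(1-\eta)n}s^{1-\eta}\,\ell(s).
\end{equation}
\end{lem}

\begin{proof}
Let $t\in D_s^+$ and $y_*=s/2$, so that $|1-t|^2+y_*\le1$. For small $s$, Lemma~\ref{lem:p} gives $f_t'(y_*)\le|p(t)|^2\mu\le\kappa$ and
\[
f_t(0)\le\E\min(2,|t|Z)^2\le4s\ell(s)\le(1-\kappa)y_* .
\]
Lemma~\ref{lem:mart} now gives $\E|X_{n+1}(t)-X_n(t)|^2\le4\kappa^ns\ell(s)$, and~\eqref{eq:L2} follows.

By the area mean value inequality, the same bound holds, up to a constant, with a supremum over $|t-s|\le2s/5$ inside the expectation. So $X_n$ converges uniformly on that disc almost surely. As before, the limit extends $X$, and $\E\sup|X-X_n|^2\le C\kappa^ns\ell(s)$.

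Apply this with $\kappa=\mu^{-1+\eta/2}$ at the points $s_j=(9/10)^j$. The disc at $s_j$ contains $D_s$ for all $s\in(s_{j+1},s_j]$. Divide the squared supremum by $\mu^{-(1-\eta)n}s_j^{1-\eta}\ell(s_j)$. The expectations of these ratios are summable over $n$ and large $j$, so the ratios are almost surely bounded.
\end{proof}

Let $\wt\TT\subseteq\TT$ be the tree obtained by keeping only the first $L$ children of each vertex. It is Galton-Watson with offspring variable $\wt Z=\min(Z,L)$, and we put a tilde on all associated quantities.

\begin{lem}\label{lem:trunc}
There is $c>0$ such that, for all large $L$ and all $n$, the function $\wt X_n$ is holomorphic on $|t|\le c/L$ and satisfies $\E|\wt X_n(t)|^2\le1$ there.
\end{lem}

\begin{proof}
Fix $\kappa\in(1/\mu,1)$, let $c<1/2$, and take $y_*=c/L$. For $|t|\le c/L$ we have $|\wt\psi(t)-\wt\mu|\le\wt\mu(e^c-1)$ and $|1-t|^2+y_*\le1+4c/L$. For small $c$ and large $L$ it follows that $|\wt p(t)|\le1$ and
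\[
\wt f_t'(y_*)\le\frac{e^{4c}}{(2-e^c)^2\,\wt\mu}\le\kappa,\qquad
\wt f_t(0)\le e^{2c}|t|^2\,\E\wt Z^2\le\frac{e^{2c}c^2\mu}{L}\le(1-\kappa)y_* .
\]
Now apply Lemma~\ref{lem:mart}.
\end{proof}

\section{Behavior at criticality}\label{sec:crit}

\subsection{The leading term}\label{ss:first}

Since $X(t)/t=g(\TT,p)/g(p)$, the next result contains Theorem~\ref{th:main}$(ii)$.

\begin{pr}\label{pr:first}
Almost surely, $X(t)\asymp\theta(t)$ and $X(t)/t\to W$ as $t\downarrow0$.
\end{pr}

\begin{proof}
Let $S_n(t)=\sum_{v\in\TT_n}X(\TT(v),t)$. The description of $F_n$ by marked vertices gives
\begin{equation}\label{eq:sand}
p^n\big(1-e^{-S_n(t)}\big)\le X(t)\le p^nS_n(t).
\end{equation}
The upper bound is a union bound. For the lower bound, require only that the leftmost marked vertex have open ancestors.

Fix $u>0$. Given $\T_n$, the variable $S_n(u\tau_n)$ has mean $u\tau_nZ_n$. By~\eqref{eq:L2} its conditional variance is at most $C\tau_nZ_n\ell(\tau_n)$. Because $\tau_n$ decreases geometrically,
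\[
\sum_n\ell(\tau_n)=\E\sum_n\min(\tau_nZ^2,1/\tau_n)\le C\,\E Z<\infty .
\]
Apply Chebyshev's inequality on the events $\{\tau_nZ_n\le K\}$, then the Borel-Cantelli lemma, and let $K\to\infty$. This gives $S_n(u\tau_n)\to uW_*$ almost surely. By monotonicity in $u$, the convergence is almost surely uniform on compact subsets of $(0,\infty)$.

Taking $n=N(t)$ in~\eqref{eq:sand}, so that $t/\tau_n\in[1,\mu]$, proves $X(t)\asymp\theta(t)$. If $\E Z\log Z=\infty$, Lemma~\ref{lem:theta} now gives $X(t)/t\to0=W$.

Suppose instead that $\E Z\log Z<\infty$. Fix $J$ and take $n=N(t)-J=O(\log(1/t))$. Since $\min(1,tZ)\log(1/t)\le1+\log Z$, Lemma~\ref{lem:p} and dominated convergence give $(p-p_c)\log(1/t)\to0$. Hence $p^n\sim\mu^{-n}$. Also $t/\tau_n\in[\mu^{-J},u_J]$, where $u_J=\psi(\tau_1)^{1-J}$. So $S_n(t)\sim tZ_n$ and $\limsup S_n(t)\le u_JW_*$. By~\eqref{eq:sand}, every limit point of $X(t)/t$ lies in $[(1-u_JW_*)W,\,W]$. Let $J\to\infty$.
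\end{proof}

\subsection{Expansion in the variable $t$}

\begin{pr}\label{pr:exp}
Suppose $\E Z^\gamma<\infty$ and $1<\sigma<\gamma$, with $\sigma$ not an integer. There are integrable functions $a_j$ of the tree such that $R(t):=X(t)-\sum_{1\le j<\sigma}a_jt^j$ satisfies $\E|R(t)|=O(t^\sigma)$ and, almost surely, $R^{(i)}(t)=O(t^{\sigma-i})$ for all $i\ge0$.
\end{pr}

\begin{proof}
Choose $\rho\in(\sigma,\gamma)$ with no integer in $[\sigma,\rho]$. Choose $\eta\in(0,1)$ with $1+(1-\eta)(\gamma-1)>\rho$, and an integer $d>\rho/\eta$. For small $s$ let $L=\lceil s^{\eta-1}\rceil$ and $n=\lceil A\log(1/s)\rceil$. By~\eqref{eq:L2}, we may fix $A$ so that $\E|X(t)-X_n(t)|\le Cs^\rho$ for $0<t\le s$.

\ul{Step 1: Truncation.} We compare $\TT$ and $\wt\TT$ at the same $t\in(0,s]$, and so at different values of $p$. Since $1\le\wt\psi(t)\le\psi(t)\le\wt\psi(t)+\E(Z-L)_+$, we have
\[
p\le\wt p\le1\qquad\text{and}\qquad \wt p/p\le1+CL^{1-\gamma}.
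\]
Let $Y_j$ be $F_j(\TT,\wt p,x)$ with every $x_v=t$. By monotonicity $Y_j$ dominates both $X_j(t)$ and $\wt X_j(t)$, each of which has mean $t$. The means $z_j=\E Y_j$ thus satisfy $z_j\ge t$, and so
\[
z_{j+1}=\wt p\,z_j\,\psi(z_j)\le\wt p\,z_j\,\psi(t)=(\wt p/p)\,z_j .
\]
As $z_0=t$ and $nL^{1-\gamma}\to0$, we obtain
\[
\E|X_n(t)-\wt X_n(t)|\le2(z_n-t)\le CsnL^{1-\gamma}\le Cs^\rho .
\]

\ul{Step 2: A polynomial at each scale.} By Lemma~\ref{lem:trunc} and Cauchy's formula, the $j$th Taylor coefficient of $\wt X_n$ at $0$ has $L^1$ norm at most $(L/c)^j$. Let $P_s(t)=\sum_{j<d}b_j(s)t^j$ be the Taylor polynomial. On $(0,s]$ its error has $L^1$ norm at most $C(sL)^d\le Cs^\rho$. Hence
\begin{equation}\label{eq:Ps}
\E|X(t)-P_s(t)|\le Cs^\rho\qquad(0<t\le s).
\end{equation}

\ul{Step 3: Comparing scales.} Apply Lagrange interpolation to $P_s-P_{s/2}$ at $d$ equally spaced points of $(0,s/2]$. By~\eqref{eq:Ps}, $\E|b_j(s)-b_j(s/2)|\le Cs^{\rho-j}$. Now sum over dyadic $s$. For $j<\rho$, the coefficient $b_j(s)$ converges in $L^1$ to some $a_j$, and $\E|b_j(s)-a_j|\le Cs^{\rho-j}$. For $j>\rho$, we get $\E|b_j(s)|\le Cs^{\rho-j}$. Using~\eqref{eq:Ps} with $s/2<t\le s$ gives $\E|X(t)-\sum_{j<\rho}a_jt^j|\le Ct^\rho$. Here $a_0=0$, because $\E|X(t)|=t$. So $\E|R(t)|\le Ct^\rho$.

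\ul{Step 4: Almost sure bounds.} Let $\sigma<\rho'<\rho$. Markov's inequality and Borel-Cantelli along dyadic scales show that $\int_s^{2s}|R|=O(s^{1+\rho'})$ almost surely. By~\eqref{eq:as} with $n=0$, $X$ is bounded on the discs $D_s$. Cauchy's estimate then gives $R^{(M)}(s)=O(s^{-M})$ for all $M$. Lemma~\ref{lem:calc}(b) finishes the proof.
\end{proof}

\subsection{Bounds on the derivatives}

Fix $\delta\in(0,1)$, and call $s$ {\em light} if $\ell(s)\le s^\delta$.

\begin{pr}\label{pr:deriv}
Almost surely, the following hold for each $j\ge0$ as $s\downarrow0$. For light $s$,
\[
|h^{(j)}(p(s))|\le C\,\theta(s)\,\ell(s)^{-j}\qquad\text{and}\qquad h'(p(s))\asymp\theta(s)/\ell(s).
\]
For all other $s$, $|h^{(j)}(p(s))|\le Cs^{1/3-j\delta}$.
\end{pr}

\begin{proof}
The last assertion of Lemma~\ref{lem:p} and Cauchy's estimate give
\[
|h^{(j)}(p(s))|\le C\ell(s)^{-j}\sup_{D_s}|X| .
\]
By~\eqref{eq:as} with $n=0$ and $\eta=1/3$, the supremum is $O(s^{1/3})$. This settles the values of $s$ that are not light.

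Let $s$ be light, $t\in D_s$, and $n=\lfloor(1-\delta/2)\log_\mu(1/s)\rfloor$. Taking $\eta$ small in~\eqref{eq:as} gives $|X(t)-X_n(t)|=O(s^{1+\delta/5})$. Uniformly in $t$ we have $|t|Z_n=s^{\delta/2+o(1)}$ and $|t\,p(t)^nZ_n|=s^{1+o(1)}$. Since $|p(t)|\le1$ and $e(S)\ge n$, the sets with $|S|\ge2$ contribute at most $|p(t)|^n(|t|Z_n)^2$ to~\eqref{eq:F}. Therefore $X(t)\sim t\,p(t)^nZ_n$.

Moreover $p(t)^n\sim p(s)^n$, because $n|p(t)-p(s)|\le Cns^\delta\to0$. Hence $X(t)/t\sim X(s)/s$ uniformly on $D_s$. It follows that $\sup_{D_s}|X|\le CX(s)$ and, by Cauchy's estimate, that $X'(s)\sim X(s)/s$. Now use $X(s)\asymp\theta(s)$ and $p'(s)\asymp\ell(s)/s$.
\end{proof}

\subsection{Vertices of large degree}

Two obstructions to smoothness come from the following operation. Let $v$ be uniform in $\TT_n$, and let $\TT'$ be an independent Galton-Watson tree conditioned on its root having more than $d$ children. Let $\TT^*$ be $\TT$ with $\TT(v)$ replaced by $\TT'$. Since $F_n$ is affine in $x_v$,
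\begin{equation}\label{eq:graft}
h(\TT^*,p)-h(\TT,p)=\beta_v(p)\,\big(h(\TT',p)-h(\TT(v),p)\big),\qquad
\beta_v(p)=p^n\prod_w\big(1-h(\TT(w),p)\big).
\end{equation}
Here $w$ runs over the siblings of $v$ and the siblings of its ancestors.

\begin{lem}\label{lem:graft}
Let $A$ be a measurable set of trees and let $b=\P[Z>d]>0$. As $n\to\infty$, uniformly in $d$,
\[
\P[\TT\in A,\ \TT^*\notin A]\le\E\min\big(1,(bZ_n)^{-1/2}\big)+o(1).
\]
\end{lem}

\begin{proof}
Given $\T_n$, the density of the law of $\TT^*$ with respect to that of $\TT$ is the number of vertices in generation $n$ with more than $d$ children, divided by $bZ_n$. Its variance is at most $1/(bZ_n)$. So the expectation in the statement bounds the total variation distance between the two laws.

Choose $A_n\in\T_n$ with $\GW(A\triangle A_n)\to0$. The trees $\TT$ and $\TT^*$ agree through generation $n$. Hence the event in question implies $\TT\in A\setminus A_n$ or $\TT^*\in A_n\setminus A$.
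\end{proof}

\begin{pr}\label{pr:B}
If $(B_m)$ holds, then almost surely $h$ has no expansion of order $m+1$ at $p_c$.
\end{pr}

\begin{proof}
Suppose otherwise. By Egorov's theorem there is a set $A$ with $\GW(A)>0$ on which the error $o(\ee^{m+1})$ is uniform and the constant term is zero. Take $d=\lceil(\mu^n/\lambda)^{m/(m+1)}\rceil$, so that $bZ_n\to c\lambda W>0$ almost surely. By Lemma~\ref{lem:graft}, we can fix $\lambda$ so large that $E_n=\{\TT,\TT^*\in A\}$ has probability at least $\GW(A)/2$ for all large $n$.

Put $\ee_n=p(1/d)-p_c$. By Lemma~\ref{lem:taub}(b), $\ee_n^{m+1}\asymp\mu^{-n}$. Define
\[
\Delta_n(u)=\mu^n\big(h(\TT^*,p_c+u\ee_n)-h(\TT,p_c+u\ee_n)\big).
\]
Fix $K>1$. By~\eqref{eq:graft}, $|\Delta_n|\le(1+\mu K\ee_n)^n=1+o(1)$ on $[0,K]$. On $E_n$, the function $\Delta_n$ is uniformly within $o(1)$ on $[0,K]$ of a polynomial of degree at most $m+1$ that vanishes at $0$. Such a polynomial, if bounded by $2$ on $[0,K]$, is at most $C_m/K$ in modulus at $1$. As $K$ is arbitrary, $\Delta_n(1)\to0$ uniformly on $E_n$.

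We get a contradiction by showing that $\Delta_n(1)\ge c>0$ with probability tending to $1$. Put $t=1/d$ and $p=p(t)$, and examine the three quantities in~\eqref{eq:graft}.

First, the branching property gives $\E\sum_{w\in\TT_n}\beta_w(p)=(p\,\phi'(1-t))^n$. Here $p\,\phi'(1-t)=1+tp\,\psi'(t)=1-O(\ell(t))$, and $\ell(t)\asymp\ee_n$ is exponentially small in $n$. Hence
\[
\E\sum_{w\in\TT_n}\big(p^n-\beta_w(p)\big)=(p\mu)^n-(p\,\phi'(1-t))^n\to0 .
\]
The summands are nonnegative, $p^n\sim\mu^{-n}$, and $\mu^{-n}Z_n\to W>0$. So $\mu^n\beta_v(p)\to1$ in probability.

Second, $h(\TT(v),p)$ has mean $t$, which tends to $0$.

Third, $h(\TT',p)\ge p(1-e^{-S})$, where $S$ is a sum of $d$ independent copies of $X(1/d)$. By Proposition~\ref{pr:first} and Scheff\'e's lemma, $dX(1/d)\to W$ in $L^1$. The law of large numbers then gives $S\to1$ in probability.

Thus $\Delta_n(1)\ge p_c(1-e^{-1})/2$ with probability tending to $1$.
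\end{proof}

\begin{pr}\label{pr:nonan}
If $\E Z^2<\infty$ and $Z$ has no exponential moment, then almost surely $h$ is not analytic at $p_c$.
\end{pr}

\begin{proof}
Suppose otherwise. Then there are $r<1-p_c$, $K\ge1$, and a set $A$ with $\GW(A)>0$ such that, for $T\in A$, the function $h(T,\cdot)$ extends holomorphically to $|p-p_c|<r$ with modulus at most $K$.

Fix a large integer $M$ and take $d=Mn$. Since $Z$ has no exponential moment, $b\ge\mu^{-n/2}$ for infinitely many $n$. We restrict to these $n$. Graft two independent conditioned trees $\TT',\TT''$ at the same vertex $v$, obtaining $\TT^*$ and $\TT^{**}$. By Lemma~\ref{lem:graft}, both belong to $A$ with probability at least $\GW(A)-o(1)$. Consider
\[
\Delta(p)=h(\TT^*,p)-h(\TT^{**},p)=\beta_v(p)\,\big(h(\TT',p)-h(\TT'',p)\big).
\]

Let $p_1=p_c+r/4$ and $q=1-p_1g(p_1)<1$. On $I=[p_1,p_c+r/2]$, monotonicity bounds $|\Delta|$ by the larger of $1-g(\TT',p_1)$ and $1-g(\TT'',p_1)$. Each of these has mean at most $q^{Mn}$. So $\sup_I|\Delta|\le q^{Mn/2}$ with probability tending to $1$.

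The two-constants theorem~\cite[Section 4.3]{Ran} gives an absolute $\omega\in(0,1)$ with the following property. A holomorphic function bounded by $2K$ on $|p-p_c|<r$ and by $\xi\le2K$ on $I$ is bounded by $(2K)^{1-\omega}\xi^\omega$ on $|p-p_c|\le r/8$. By Cauchy's estimate, with probability at least $\GW(A)-o(1)$,
\begin{equation}\label{eq:small}
|\Delta'(p_c)|\le C\,q^{\omega Mn/2}.
\end{equation}

On the other hand $t\sim c(p-p_c)$, since the variance is finite. Proposition~\ref{pr:first} therefore gives
\[
\Delta'(p_c)=c\,\mu^{-n}\big(W(\TT')-W(\TT'')\big).
\]
Given the degree of its root, $\mu W(\TT')$ is a sum of more than $Mn$ independent copies of $W$, and $W$ has finite positive variance. By the central limit theorem, $|W(\TT')-W(\TT'')|\ge1$ with probability tending to $1$. This contradicts~\eqref{eq:small} once $q^{\omega M/2}<1/\mu$.
\end{proof}

\subsection{Proofs of the main theorems}\label{ss:proofs}

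Write $\ee=p-p_c$, and use Proposition~\ref{pr:deriv} with $\delta=1/(4k)$.

\begin{lem}\label{lem:lead}
Suppose that, with positive probability, $h$ has an order-$k$ expansion whose first nonzero coefficient is that of $\ee^m$, where $1\le m\le k$. Then either $m=1$ and $(A_k)$ holds, or $m=k$ and $(B_k)$ holds.
\end{lem}

\begin{proof}
Fix a tree in this event for which Proposition~\ref{pr:first} holds, and for which Proposition~\ref{pr:exp} holds for all admissible rational $\sigma$. Then $\ee^m\asymp X(t)=O(t)$. By Lemma~\ref{lem:p}, $\ell(t)=O(t^{1/m})$, and so $\P[Z>x]\le\ell(1/x)/x=O(x^{-1-1/m})$. Hence
\[
\gamma_*:=\sup\{\gamma:\E Z^\gamma<\infty\}>1 ,
\]
and we may assume our tree has $W>0$. From $X(t)\sim Wt$ we get $\ee\sim ct^{1/m}$. If $m\ge2$, then $(B_m)$ holds by Lemma~\ref{lem:taub}(b), and Proposition~\ref{pr:B} forces $k=m$.

If $m=1$, invert the expansion to write $\ee$ as a polynomial in $h=X(t)$ plus $O(t^k)$. Substitute the expansion of Proposition~\ref{pr:exp}, for a rational non-integer $\sigma\in(1,\gamma_*)$. This shows that $\psi(t)=1/(p_c+\ee)$ is a polynomial in $t$ plus $O(t^{\min(\sigma,k)})$. If $\gamma_*\le k$, Lemma~\ref{lem:taub}(a) gives $\gamma_*\ge\sigma+1$ for all such $\sigma$, which is impossible. So we may take $\sigma>k$, and the same lemma gives $\E Z^{k+1}<\infty$.
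\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}]
\ul{Step 1: Sufficiency.} Under $(A_k)$, Proposition~\ref{pr:exp} with $\sigma=k+1/2$ shows that $X$ is almost surely $C^k$ from the right at $0$. By Proposition~\ref{pr:ann}, $t$ is a $C^k$ function of $p$. So $h$ is $C^k$ from the right at $p_c$.

Under $(B_k)$ we have $\ee\sim ct^{1/k}\asymp\ell(t)$, so all small $t$ are light. Proposition~\ref{pr:first} gives $h=c'W\ee^k+o(\ee^k)$. Proposition~\ref{pr:deriv} gives $h^{(k+1)}=O(t\,\ell(t)^{-k-1})=O(1/\ee)$. Now apply Lemma~\ref{lem:calc}(a) to $h-c'W\ee^k$.

Under $(C_k)$, both upper bounds in Proposition~\ref{pr:deriv} tend to $0$ for $j\le k$, so $h$ is $C^k$. Under $(C_k')$, we have $h\asymp\theta=o(\ee^k)$, which is an order-$k$ expansion.

\ul{Step 2: Necessity.} Suppose that $(A_k)$ and $(B_k)$ both fail. By Lemma~\ref{lem:lead}, almost surely any order-$k$ expansion of $h$ has all its coefficients zero. If such an expansion exists with positive probability, then $\theta\asymp h=o(\ee^k)$, which is $(C_k')$.

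Suppose now that $h$ is $C^k$ with positive probability. Then $h^{(i)}\to0$ for $i\le k$, and Lemma~\ref{lem:calc}(c) gives $h'=o(h^{1-1/k})$. For light $t$, Proposition~\ref{pr:deriv} turns this into $\theta/\ell=o(\theta^{1-1/k})$, that is, $\theta=o(\ell^k)$. For the other $t$ we have $\theta=O(t)$ and $\ell^k>t^{1/4}$. Thus $(C_k)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The positive assertions in $(i)$ are Proposition~\ref{pr:analytic}. If $\mu=\infty$, then almost surely $0<g(\TT,p)\le Z_np^n$ for all $n$ and all $p>0$, which rules out analyticity at $p_c=0$. Let $\mu<\infty$, and suppose $h$ is analytic at $p_c$ with positive probability. As $h>0$ above $p_c$, some Taylor coefficient is nonzero. So for some $m$ the hypothesis of Lemma~\ref{lem:lead} holds with $k=m+1$, and hence $\E Z^2<\infty$. By Proposition~\ref{pr:nonan}, $Z$ has an exponential moment.

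Part $(ii)$ is Proposition~\ref{pr:first}.

In $(iii)$, the $C^k$ property comes from Theorem~\ref{th:class}. The expansion in Proposition~\ref{pr:exp} holds both almost surely and in $L^1$. Substituting the deterministic expansion of $t$ in powers of $\ee$ gives
\[
g(\TT,p_c+\ee)=\sum_{j=1}^kM^{(j)}\ee^j+o(\ee^k)
\]
in both senses, where each $M^{(j)}$ is a linear combination of the $a_i$. Taking conditional and unconditional expectations gives $\E[M^{(j)}\mid\T_n]=M_n^{(j)}$ and $\E M^{(j)}=r_j$. Martingale convergence then gives $M_n^{(j)}\to M^{(j)}$ almost surely and in $L^1$.

Finally, if $\E Z^2<\infty$ then $(B_k)$ fails, and so does $(C_k')$ because $\theta\asymp t\asymp\ee$. The converse in $(iii)$ therefore follows from Theorem~\ref{th:class}$(ii)$.
\end{proof}

\section{Examples and open questions}\label{sec:open}

\paragraph{Expansions without derivatives.}
Under finite variance, the answer to the second question of~\cite{MPR} is no, by Theorem~\ref{th:main}$(iii)$ and Proposition~\ref{pr:ann}. In general the answer is yes, for both functions.

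Let $x_j=2^{5^j}$ and $\P[Z=x_j]=c\,6^{-j}/x_j$ for $j\ge1$. Then $\E Z\log Z<\infty$, so $\theta\asymp t$. For large $x$ we have $\E[Z;Z>x]\ge c(\log x)^{-2}$, and Lemma~\ref{lem:p} gives $p-p_c\ge c(\log(1/t))^{-2}$. Hence both survival functions are $o((p-p_c)^k)$ for every $k$, and they have expansions of all orders.

At $x=x_{j+1}^{1/2}$, however, $\E\min(Z,x)^2\le Cx_j=Cx^{2/5}$. So $\ell(t)^2\le Ct^{6/5}$ along a sequence $t\to0$, and $(C_2)$ fails. Since $(A_2)$ and $(B_2)$ also fail, $g(\TT,\cdot)$ is almost surely not $C^2$ at $p_c$. Nor is $g$. Otherwise Lemma~\ref{lem:calc}(c), applied to $t$ as a function of $p$, would give $t/\ell(t)=o(t^{1/2})$, which is $(C_2)$.

\paragraph{The quenched function can be rougher than its mean.}
Take $\phi(z)=1-3(1-z)+2(1-z)^{3/2}$. Then $\psi(t)=3-2\sqrt t$, so $p_c=1/3$ and
\[
g(p)=\frac{(3p-1)^2}{4p^3}\qquad(1/3\le p\le1),
\]
which is analytic at $p_c$. By Lemma~\ref{lem:taub}(b), condition $(B_2)$ holds. So $g(\TT,\cdot)$ is almost surely $C^2$ at $p_c$, but by Proposition~\ref{pr:B} it has no expansion of order $3$.

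\medskip
When $\mu=\infty$, the bound $g(\TT,p)\le Z_np^n$ gives expansions of every order at $p_c=0$, and Theorem~\ref{th:main}$(i)$ settles analyticity. Our derivative estimates do not apply, because they use the regular exponential growth of $Z_n$.

\begin{question}
If $\mu=\infty$, when is $g(\TT,\cdot)$ of class $C^k$ from the right at $0$? Must this event have probability $0$ or $1$?
\end{question}

\begin{question}
When $Z$ has an exponential moment, what is the radius of convergence of $\sum_jM^{(j)}\ee^j$, and how does it compare with that of $\sum_jr_j\ee^j$?
\end{question}

\end{document}
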